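\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bH{{\mathbb H}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\sV{\mathsf{V}}
\def\bw{\mathbf{w}}
\def\one{\mathbf{1}}

\title{Optimal Strong Approximation for\\ Spatially Extended Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chevallier and Ost \cite{CO} proved that the fluctuations of a spatially extended Hawkes process with $n$ neurons around the solution $u$ of the neural field equation converge in law, as distributions, to a Gaussian field $\Gamma$. We find the exact speed of this convergence, in the uniform norm. Our first main result couples the membrane potentials with $u+n^{-1/2}\Gamma$, and with the solution of the stochastic neural field equation, so that the error is of order $\log n/n$ uniformly in time and over all neurons, with exponential tails. The synaptic kernel need only be Lipschitz and the firing rate may vanish. Our second main result shows that no coupling does better unless $\Gamma=0$. The upper bound extends to all weight matrices of bounded factorization norm and, for stable networks, to exponentially long times.
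\end{abstract}

\section{Introduction}

We study a network of $n$ neurons whose spike trains $N^1,\dots,N^n$ are point processes with intensities
\begin{equation}\label{eq:model}
\lambda^i_t=f(U^i_{t-}),\qquad
U^i_t=e^{-\alpha t}u_0(x_i)+\frac1n\sum_{j=1}^n w(x_j,x_i)\int_0^te^{-\alpha(t-s)}dN^j_s .
\end{equation}
Neuron $i$ sits at $x_i=i/n$ and has membrane potential $U^i_t$. The parameters are the firing rate $f:\bR\to\bR_+$, the synaptic kernel $w$, the initial potential $u_0$ and the leakage rate $\alpha\ge0$.

This is a nonlinear Hawkes process \cite{Hawkes}. It is shown in \cite{CDLO} that its potentials converge, as $n\to\infty$, to the solution of the \emph{neural field equation} (NFE)
\begin{equation}\label{eq:nfe}
\partial_tu_t(x)=-\alpha u_t(x)+\int_0^1w(y,x)f(u_t(y))\,dy .
\end{equation}
The fluctuations $\eta^i_t=\sqrt n\,(U^i_t-u_t(x_i))$ are the subject of \cite{CO}. For $\mathcal C^\infty$ parameters, with $f'$ and $f''$ bounded, Theorem 1 there states that $\Gamma^n_t=n^{-1}\sum_i\eta^i_t\delta_{x_i}$ converges in law as a process with values in the dual of $\mathcal C^\infty([0,1])$. The limit is the Gaussian field given by $\Gamma_0=0$ and
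\begin{equation}\label{eq:gamma}
d\Gamma_t(x)=\Big(-\alpha\Gamma_t(x)+\int_0^1w(y,x)f'(u_t(y))\Gamma_t(y)dy\Big)dt+\int_0^1w(y,x)\sqrt{f(u_t(y))}\,W(dt,dy),
\end{equation}
where $W$ is a white noise on $\bR_+\times[0,1]$. When $\inf f>0$, it is also proved in \cite{CO} that $u+n^{-1/2}\Gamma$ is close to the solution of the \emph{stochastic NFE}
\begin{equation}\label{eq:snfe}
dV^n_t(x)=\Big(-\alpha V^n_t(x)+\int_0^1w(y,x)f(V^n_t(y))dy\Big)dt+\int_0^1w(y,x)\sqrt{\frac{f(V^n_t(y))}{n}}\,W(dt,dy)
\end{equation}
started from $u_0$. Neither result bounds the distance from the network itself to these two fields.

The goal of this paper is to determine that distance. Theorem \ref{thm:main} constructs the network and $W$ on one probability space in such a way that
\[
\sup_{t\le T}\max_{i}\big|\eta^i_t-\Gamma_t(x_i)\big|=O\Big(\frac{\log n}{\sqrt n}\Big),\qquad
\sup_{t\le T}\max_{i}\big|U^i_t-V^n_t(x_i)\big|=O\Big(\frac{\log n}{n}\Big),
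\]
with exponential tails. Theorem \ref{thm:lower} shows that these orders are optimal for every choice of parameters with $\Gamma\neq0$. Theorem \ref{thm:network} treats general weight matrices and long times.

The closest earlier results concern a fixed finite number of populations. Kurtz \cite{Kurtz} derived the error $\log n/n$ for density dependent Markov chains from the theorem of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT}. Chevallier, Melnykova and Tubikanec \cite{CMT} obtained it for multi-class Hawkes processes, and Prodhomme \cite{Prod} extended Kurtz's approximation to long times near a stable equilibrium. Agathe-Nerine \cite{AN} points out that it is unclear how to apply these techniques to a spatially extended, hence infinite dimensional, model. A KMT coupling is used for neurons in a diffusive scaling in \cite{ELL}. Fluctuation theorems for other Hawkes systems can be found in \cite{BMY,GWZ,HS}. We know of no earlier rate of convergence in the theorem of \cite{CO}.

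Let us explain the difficulty informally. Kurtz's method couples the spike count of each population separately. In \eqref{eq:model} each neuron is its own population and fires $O(1)$ times, so this gains nothing. A reduction to Poisson processes by thinning is also too costly: it changes about $\sqrt n$ spikes, which produces an error $n^{-3/4}$. We therefore embed the martingale part of the network directly in Brownian motion, by Skorokhod's method. On its own this again gives $n^{-3/4}$, because the embedding times fluctuate \cite{Kiefer}. We compensate each of these fluctuations by a small linear change of the coefficients of all later increments.

The paper is organized as follows. Section \ref{sec:results} contains the notation and the statements. Section \ref{sec:first} gives a concentration estimate. The martingale coupling is built in Section \ref{sec:coupling} and applied to the network in Section \ref{sec:rate}. Section \ref{sec:snfe} deals with the stochastic NFE and Section \ref{sec:lower} with the lower bound. Technical lemmas are proved in Appendix \ref{app}.

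\section{General notation, model definition and the strong approximation}\label{sec:results}

\subsection{General notation}

We take $n\ge2$ and $T>0$, and write $[n]=\{1,\dots,n\}$. For $x:[0,T]\to\bR^n$ we set $\|x\|_t=\sup_{s\le t}\max_i|x^i_s|$. Inside this norm, a field $Y_t(x)$ stands for the vector $(Y_t(x_i))_{i\in[n]}$. The letters $c,C$ denote positive constants that may change from line to line. We write $\E_k$ for the conditional expectation given step $k$ of a discrete filtration.

We use Bernstein's inequality in the form
\begin{equation}\label{eq:B}
\P\Big(\sup_t\|Z_t\|>C(\sqrt{vp}+bp)\Big)\le2e^{-p},\qquad p\geq 1,
\end{equation}
with $C$ universal. It holds for a martingale $Z$ started at $0$ in each of the following cases:
\begin{itemize}
\item $Z$ takes values in a Hilbert space, time is discrete, and the increments satisfy $\sum_k\E_{k-1}\|d_k\|^q\le q!\,v\,b^{q-2}$ for all integers $q\ge2$ \cite[Theorem 3.3]{Pinelis};
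\item $Z$ is real, its jumps are bounded by $b$ and its angle bracket by $v$ \cite{vdG};
\item $Z$ is continuous with values in a Hilbert space, its scalar bracket is at most $v$, and $b=0$ \cite{KS}.
\end{itemize}
If the bracket is bounded by $v$ only on some event, then by stopping \eqref{eq:B} holds after intersection with that event.

Given $p\ge1$, a property holds \emph{with high probability} (w.h.p.) if it fails with probability at most $Ce^{-p}$. Using \eqref{eq:B} at level $10p$, we may apply it w.h.p.\ to $e^{9p}$ martingales at once.

\subsection{Model definition and the strong approximation}

Let $\Pi^1,\dots,\Pi^n$ be independent Poisson measures on $\bR_+^2$ with Lebesgue intensity. The Hawkes process is the solution of \eqref{eq:model} with $N^j(dt)=\Pi^j(dt\times[0,f(U^j_{t-})])$.

\begin{assumption}\label{ass}
The function $f:\bR\to\bR_+$ is differentiable, and $f'$ is bounded and Lipschitz. The functions $w:[0,1]^2\to\bR$ and $u_0:[0,1]\to\bR$ are Lipschitz.
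\end{assumption}

This is weaker than Assumption 1 of \cite{CO}. Since $0\le f(x)+hf'(x)+\mathrm{Lip}(f')h^2/2$ for all $h$, we have Glaeser's inequality $f'^2\le2\,\mathrm{Lip}(f')f$. Hence $\sqrt f$ is Lipschitz. Let $\bH$ be the Sobolev space $H^1([0,1])$. Its norm dominates the sup norm up to a constant, and the functions $w(y,\cdot)$ are bounded in it. So \eqref{eq:nfe}, \eqref{eq:gamma} and \eqref{eq:snfe} are equations in $\bH$ with Lipschitz coefficients, and each has a unique continuous solution.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, there is $C=C(f,w,u_0,\alpha,T)$ with the following property. For every $n\ge2$, the Hawkes process and $W$ can be constructed on the same probability space so that, for both $Y^n=u+n^{-1/2}\Gamma$ and $Y^n=V^n$,
\[
\P\Big(\|U-Y^n\|_T>C\,\frac{\log n+z}{n}\Big)\le e^{-z}\qquad\text{for all }z\ge0 .
\]
\end{thm}

If $w(y,x)f(u_t(y))=0$ for all $t\le T$ and all $x,y$, then $\Gamma=0$ on $[0,T]$. In every other case the rate is optimal.

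\begin{thm}\label{thm:lower}
Under Assumption \ref{ass}, suppose that $w(y,x)f(u_t(y))\ne0$ for some $t\le T$ and $x,y\in[0,1]$. There is $c>0$ such that, for both choices of $Y^n$ and for arbitrary couplings,
\[
\P\big(\|U-Y^n\|_T\ge c\,n^{-1}\log n\big)\longrightarrow1\qquad\text{as }n\to\infty .
\]
\end{thm}

The next statement follows at once from the two theorems.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:lower}, for each $q\in[1,\infty)$, the $q$-Wasserstein distance for $\|\cdot\|_T$ between the laws of $\eta$ and $\Gamma$ lies between $c\log n/\sqrt n$ and $C_q\log n/\sqrt n$ for large $n$.
\end{corollary}

\begin{remark}
For $\varphi\in\bH$ we have
\begin{equation}\label{eq:riemann}
\Big|\frac1n\sum_j\varphi(x_j)-\int_0^1\varphi\Big|\le\frac{\|\varphi\|_\bH}{n}.
\end{equation}
Therefore $|\Gamma^n_t(\varphi)-\int\varphi\Gamma_t|\le C\|\varphi\|_\bH(\|\eta-\Gamma\|_T+\|\Gamma_t\|_\bH/n)$, and Theorem \ref{thm:main} contains \cite[Theorem 1]{CO}.
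\end{remark}

We derive Theorem \ref{thm:main} from a result that needs no spatial structure. Keep $f$ as in Assumption \ref{ass}, but replace $w(x_j,x_i)$ and $u_0(x_i)$ in \eqref{eq:model} by an arbitrary matrix $\bw=(w_{ji})$ and arbitrary numbers $u^i_0$. The \emph{factorization norm} $\kappa(\bw)$, also called the $\gamma_2$ norm, is the least $\kappa\geq 0$ such that
\begin{equation}\label{eq:factor}
w_{ji}=\kappa\;a_j\cdot\theta_i
\end{equation}
for some vectors $a_j,\theta_i$ in the unit ball of a Euclidean space. Let $\bar u$ solve
\[
\frac{d}{dt}\bar u^i_t=-\alpha\bar u^i_t+\frac1n\sum_jw_{ji}f(\bar u^j_t),\qquad\bar u^i_0=u^i_0,
\]
and define
\[
(\cI X)^i_t=\frac1n\sum_jw_{ji}\int_0^te^{-\alpha(t-s)}dX^j_s,\qquad
(\cJ x)^i_t=\frac1n\sum_jw_{ji}\int_0^te^{-\alpha(t-s)}f'(\bar u^j_s)x^j_s\,ds .
\]
With independent Brownian motions $B^j$, the analogue of $\Gamma$ is
\[
\bar\Gamma=\sqrt n\,(I-\cJ)^{-1}\cI\bar M,\qquad\bar M^j_t=\int_0^t\sqrt{f(\bar u^j_s)}\,dB^j_s .
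\]
Let $\Lambda$ be a common upper bound for $\alpha$, $\min(T,1/\alpha)$, $f(0)$, $\|f'\|_\infty$, $\mathrm{Lip}(f')$, $\max|w_{ji}|$, $\|\bar u\|_T$, and the norm of $(I-\cJ)^{-1}$ on bounded measurable paths with the norm $\|\cdot\|_T$.

\begin{thm}\label{thm:network}
There are $c,C>0$ depending only on $\Lambda$, and a coupling of the Hawkes process with $(B^j)_j$, such that for all $p$ with $\log(n(2+T))\le p\le cn$,
\[
\P\Big(\|U-\bar u-n^{-1/2}\bar\Gamma\|_T>C\,(1+\kappa(\bw))\,\frac pn\Big)\le Ce^{-p}.
\]
\end{thm}

\begin{remark}[Any dimension, long times]
If $w_{ji}=w(x_j,x_i)$ for a positive definite kernel on any set, then $\kappa(\bw)\le\sup_xw(x,x)$. As $\kappa$ is a norm, Theorem \ref{thm:network} covers Gaussian and exponential kernels and their differences, in every dimension and for arbitrary positions.

If $\alpha>0$ and $\|f'\|_\infty\max_in^{-1}\sum_j|w_{ji}|\le\varrho\alpha$ with $\varrho<1$, then $\|\cJ\|\le\varrho$ and $\bar u$ is bounded. So $\Lambda$ does not depend on $T$. For bounded $\kappa(\bw)$, the error is then $O(n^{-1}\log(n(2+T)))$ up to times $T=e^{cn}$.
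\end{remark}

\begin{remark}[Rough kernels]
Let $w$ be bounded on $[0,1]^2$ and uniformly $\beta$-H\"older in its first variable. A matrix with $2^m$ distinct rows and entries bounded by $a$ has $\kappa\le2^{m/2}a$. Dyadic approximation thus gives $\kappa(\bw)\le C\sum_{1\le2^m\le2n}2^{m(1/2-\beta)}$. The error in Theorem \ref{thm:network} is therefore $O(\log n/n)$ for $\beta>1/2$, and at most $n^{-1/2-\beta}$ up to logarithms for $\beta\le1/2$.

This exponent cannot be improved uniformly over a H\"older ball. Take $f=1$, $\alpha=0$, $T=1$, and let $n^{\beta}\bw$ be a Hadamard matrix. By orthogonality, under any coupling the error at time $1$ is at least $n^{-1-\beta}(\sum_j\mathrm{dist}(B^j_1,\mathbb Z)^2)^{1/2}$, which is of order $n^{-1/2-\beta}$. We do not determine the logarithmic factor when $\beta\le1/2$.
\end{remark}

\section{First estimates}\label{sec:first}

We work in the setting of Theorem \ref{thm:network}, with constants depending only on $\Lambda$. Let $M^j_t=N^j_t-\int_0^tf(U^j_s)ds$. As in \cite{HS}, we express the fluctuations through a resolvent. Taylor's formula gives
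\begin{equation}\label{eq:lin}
U-\bar u=(I-\cJ)^{-1}(\cI M+\mathcal R),\qquad\|\mathcal R\|_t\le C\sup_{s<t}\max_i|U^i_s-\bar u^i_s|^2 .
\end{equation}
Since $\cJ$ is a Volterra operator, $\|(I-\cJ)^{-1}x\|_t\le\Lambda\|x\|_t$ for all $t\le T$.

A \emph{window} is an interval $[m,m+1]\cap[0,T]$ with $m\le T$ a nonnegative integer. Set
\[
|X|_\bw=\max_{i,m}\ \sup_{t\in[m,m+1]\cap[0,T]}\Big|\sum_jw_{ji}(X^j_t-X^j_m)\Big| .
\]
Integrating by parts on each window and summing the exponential weights, we get
\begin{equation}\label{eq:window}
\|\cI X\|_T\le C|X|_\bw/n .
\end{equation}

\begin{proposition}\label{prop:conc}
If $\log(n(2+T))\le p\le cn$, then $\|U-\bar u\|_T\le C\sqrt{p/n}$ w.h.p.
\end{proposition}

\begin{proof}
Let $\delta=C_1\sqrt{p/n}$, with $c$ so small that $\delta\le1$ and $p\le n$. Let $\sigma$ be the infimum of the times at which $\max_i|U^i-\bar u^i|>\delta$, capped at $T$. Up to $\sigma$ the intensities are bounded by $C$. By \eqref{eq:B}, $|M_{\cdot\wedge\sigma}|_\bw\le C\sqrt{np}$ w.h.p. Then \eqref{eq:lin} and \eqref{eq:window} give
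\[
\|U-\bar u\|_\sigma\le C\sqrt{p/n}+C\delta^2,
\]
with $C$ independent of $C_1$. Taking $C_1$ large and then $c$ small makes this less than $\delta$. By right continuity, $\sigma=T$.
\end{proof}

\section{Coupling of martingales}\label{sec:coupling}

We need a bound of KMT type for dependent vectors whose dimension grows with $n$ and whose covariances may degenerate. The classical theorems \cite{KMT,Zaitsev} do not cover this case, so we give a full proof. In this section and in the appendix, all constants are universal.

\begin{proposition}\label{prop:coupling}
Let $\xi_1,\dots,\xi_K$ be real martingale differences with $|\xi_k|\le1$, whose conditional variances $\nu_k$ are deterministic. Let the vectors $a_1,\dots,a_K$ and the finite nonempty set $\Theta$ lie in the unit ball of a Euclidean space $H$. There is a coupling of $(\xi_k)$ with independent variables $\gamma_k\sim\mathcal N(0,\nu_k)$ such that, for all $p\ge\log(3K|\Theta|)$,
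\[
\P\Big(\max_{t\in[K],\,\theta\in\Theta}\Big|\sum_{k\le t}(a_k\cdot\theta)(\xi_k-\gamma_k)\Big|>Cp\Big)\le e^{-p}.
\]
\end{proposition}

Letting later increments absorb the error of each step is in the spirit of \cite{Bolt}. Completing a random bracket by an additional Gaussian vector is a device familiar from martingale embeddings such as \cite{EMZ}.

\subsection{The correction operators}

We may assume that all $\nu_k>0$. Let $\cH$ be $\bR^K$ with the scalar product $\langle\psi,\chi\rangle=\sum_k\nu_k\psi_k\chi_k$. Define $A:H\to\cH$ by $(A\theta)_k=a_k\cdot\theta$. A \emph{step vector} is a vector $\one_JA\theta$, where $J\subset[K]$ is an interval and $|\theta|\le1$. Let $\cK=\cH\oplus\cH\oplus H$, and write $\pi x\in\cH$ for the first component of $x\in\cK$.

Fix $\epsilon\ge1$ and put $\epsilon_m=4^m\epsilon$. Given vectors $r^m_k\in\cK$, for $k\in[K]$ and $m\ge0$, define $R_m,D_m:\cK\to\cH$ and $L_k:\cK\to\cK$ by
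\[
(R_mx)_k=\langle r^m_k,x\rangle,\qquad D_m=R_m-R_{m+1},\qquad
L_kx=\sum_{m\ge0}(D_mx)_k\,\bar r^m_k,
\]
where $\bar r^m_k=(r^m_k+r^{m+1}_k)/2$. Also put $\bar R_m=(R_m+R_{m+1})/2$ and $[x]^2=\sum_k\nu_k\|L_kx\|^2$. The following deterministic lemma is proved in the appendix.

\begin{lemma}\label{lem:op}
There are a linear isometry $\iota:\cH\to\cK$, subspaces $\iota\cH\subset\cK_1\subset\dots\subset\cK_K$ of $\cK$, and vectors $r^m_k\in\cK_k$ with the following properties.
\begin{enumerate}
\item[(a)] $(\pi r^m_k)_l=0$ for $l<k$, and $(R_0x)_k=(\pi x)_k$ for $x\in\cK_k$.
\item[(b)] $\|r^m_k\|^2\le C/\epsilon_m$ and $\|R_m\|\le C$.
\item[(c)] For every step vector $\phi$, with $v_k=L_k\iota\phi$,
\begin{gather}
\|\iota\phi-(\phi,0,0)\|^2\le C\epsilon,\qquad\|\pi\iota\phi\|_\infty\le C,\qquad\|v_k\|^2\le C/\epsilon,\label{eq:c1}\\
\sum_k\nu_k\|v_k\|^2\le C\log(3K),\qquad\sum_k\nu_k\langle v_k,x\rangle^2\le C\|x\|^2\quad(x\in\cK),\label{eq:c2}\\
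\sum_k\nu_k\langle r^m_k,v_k\rangle^2\le C/\epsilon_m,\qquad\sum_k\nu_k[v_k]^2\le C/\epsilon.\label{eq:c3}
\end{gather}
\end{enumerate}
\end{lemma}

By telescoping and by (b),
\begin{equation}\label{eq:L}
2\langle L_kx,x\rangle=\langle r^0_k,x\rangle^2,\qquad\|L_k\|\le\frac C\epsilon,\qquad
[x]\le C\sum_m\frac{\|D_mx\|}{\sqrt{\epsilon_m}}\le\frac{C\|x\|}{\sqrt\epsilon}.
\end{equation}
In particular $e^{-sL_k}$ is a contraction for $s\ge0$.

\subsection{The corrected embedding}

Given $\xi_1,\dots,\xi_{k-1}$, the law of $\xi_k$ is a mixture of centered laws on at most two points of $[-1,1]$. At step $k$ we draw these points and run a new Brownian motion $\beta^k$ until the time $\tau_k$ at which it hits one of them. We set $\xi_k=\beta^k_{\tau_k}$. The mean exit time from a subinterval of $[-1,1]$ is at most $1$ from any starting point. Kac's moment formula thus gives
\begin{equation}\label{eq:tau}
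\E_{k-1}\tau_k=\nu_k,\qquad\E_{k-1}\tau_k^q\le q!\,\nu_k\quad(q\ge1).
\end{equation}
Hence $\mu_k=\nu_k-\tau_k$ is a martingale difference with $\E_{k-1}|\mu_k|^q\le2\,q!\,\nu_k$.

Fix $p\ge\log(3K)$ and let $\epsilon=C_*p$, where $C_*$ is a large constant chosen below. Until it is chosen, the constants $C$ do not depend on it. We may assume $\|L_k\|\le1/2$. For $\psi\in\cH$ define
\begin{equation}\label{eq:X}
X_0=\iota\psi,\qquad X_k=(I-\nu_kL_k)^{-1}e^{-\tau_kL_k}X_{k-1},\qquad
\ell_k(s)=\langle r^0_k,e^{-sL_k}X_{k-1}\rangle .
\end{equation}
These objects are linear in $\psi$. The Gaussian partner of $\sum_k\psi_k\xi_k$ will be built from the integrals $\int_0^{\tau_k}\ell_k\,d\beta^k$, whose total bracket never exceeds $\|\psi\|^2$.

\begin{lemma}\label{lem:energy}
For arbitrary values $\tau_j\ge0$ and every $k$,
\[
\sum_{j\le k}\int_0^{\tau_j}\ell_j(s)^2ds+\cD_k(\psi)+\|\one_{>k}\pi X_k\|^2=\|\psi\|^2,
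\]
where $\cD_k(\psi)=\|X_k\|^2-\|\pi X_k\|^2+\sum_{j\le k}\nu_j^2\|L_jX_j\|^2$ is a nonnegative quadratic form.
\end{lemma}

\begin{proof}
The increment $X_j-X_{j-1}$ lies in the range of $L_j$. So $X_j\in\cK_j$, and Lemma \ref{lem:op}(a) gives
\begin{equation}\label{eq:frozen}
\langle r^0_j,X_j\rangle=(\pi X_j)_j=(\pi X_k)_j\qquad(j\le k).
\end{equation}
We have $e^{-\tau_jL_j}X_{j-1}=X_j-\nu_jL_jX_j$. Using the identity in \eqref{eq:L} twice,
\begin{align*}
\int_0^{\tau_j}\ell_j^2&=\|X_{j-1}\|^2-\|X_j-\nu_jL_jX_j\|^2\\
&=\|X_{j-1}\|^2-\|X_j\|^2+\nu_j\langle r^0_j,X_j\rangle^2-\nu_j^2\|L_jX_j\|^2 .
\end{align*}
Summing over $j\le k$ gives the claim.
\end{proof}

Now let $\psi=\phi$ be a step vector. Put $g_k=X_k-X_0$, $\rho_k=\|L_kX_{k-1}\|$, $e_k(s)=\ell_k(s)-\phi_k$ and
\[
\cE_k(\phi)=\|g_k\|^2+\sum_{j\le k}\Big(\nu_j\rho_j^2+\int_0^{\tau_j}e_j(s)^2ds\Big).
\]
From \eqref{eq:c1}, \eqref{eq:L} and \eqref{eq:X}, we get the deterministic bounds
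\begin{equation}\label{eq:det}
\begin{gathered}
\sqrt\epsilon\,\rho_k+|e_k(0)|\le C\big(1+\|g_{k-1}\|/\sqrt\epsilon\big),\qquad|e_k(s)-e_k(0)|\le Cs\rho_k/\sqrt\epsilon,\\
\|X_k-X_{k-1}\|\le2(\nu_k+\tau_k)\rho_k,\qquad\|L_kX_k\|\le2\rho_k .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:error}
There are universal constants $C_*$ and $C_0$ such that, for each step vector $\phi$, w.h.p.\ $\max_k\tau_k\le4p$ and $\max_k\cE_k(\phi)\le C_0p$.
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, $\P(\tau_k>4p)\le2e^{-2p}$. This proves the first claim.

\textbf{Step 1: decomposition.} Taylor's formula gives $X_k-X_{k-1}=(\mu_k+L_kG_k)L_kX_{k-1}$, where
\[
G_k=(I-\nu_kL_k)^{-1}\Big(\nu_k\mu_k+\int_0^{\tau_k}(\tau_k-s)e^{-sL_k}ds\Big).
\]
We also have $\mu_k+L_kG_k=(I-\nu_kL_k)^{-1}(\nu_k-\int_0^{\tau_k}e^{-sL_k}ds)$. With $\bar G_k=\E_{k-1}G_k$, these formulas and \eqref{eq:tau} give
\begin{equation}\label{eq:G}
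\|L_kG_k\|\le C\min\Big(\nu_k+\tau_k,\frac{(\nu_k+\tau_k)^2}{\epsilon}\Big),\qquad
\big\|\bar G_k-\tfrac12\E_{k-1}[\tau_k^2]\,I\big\|\le\frac{C\nu_k}{\epsilon}.
\end{equation}
We write
\begin{equation}\label{eq:dec}
X_k-X_{k-1}=\mu_kv_k+d_k+\nu_k\sum_mb^m_k\,\bar r^m_k,
\end{equation}
where the martingale differences $d_k$ and the drift coefficients $b^m_k$ are given by
\[
d_k=\mu_kL_kg_{k-1}+L_k(G_k-\bar G_k)L_kX_{k-1},\qquad\nu_kb^m_k=(D_m\bar G_kL_kX_{k-1})_k .
\]

Let $S_k=\sum_{j\le k}\nu_j\|L_jg_{j-1}\|^2$. Let $\sigma$ be the largest $k\in[K]$ such that $S_k\le1$ and $\max_{j<k}\|g_j\|^2\le\epsilon$. The event $\{k\le\sigma\}$ is known before step $k$. By \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:L},
\begin{equation}\label{eq:rho}
\max_{k\le\sigma}\big(\rho_k+\|L_kg_{k-1}\|\big)\le C/\sqrt\epsilon,\qquad\sum_{k\le\sigma}\nu_k\rho_k^2\le Cp .
\end{equation}
By \eqref{eq:tau} and \eqref{eq:G}, for $q\ge2$,
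\begin{align*}
\E_{k-1}\|d_k\|^q&\le q!\,C^q\nu_k\big(\|L_kg_{k-1}\|^q+\epsilon^{-2}\rho_k^q\big),\\
|b^m_k|&\le C|(D_mv_k)_k|+C\epsilon_m^{-1/2}\big(\|L_kg_{k-1}\|+\rho_k/\epsilon\big).
\end{align*}
Let $b^m=(b^m_k\one_{k\le\sigma})_k\in\cH$. Then \eqref{eq:c3} and \eqref{eq:rho} yield
\begin{equation}\label{eq:db}
\sum_{k\le\sigma}\E_{k-1}\|d_k\|^q\le C\,q!\,(C/\sqrt\epsilon)^{q-2},\qquad\sum_m\|b^m\|\le C/\sqrt\epsilon .
\end{equation}

\textbf{Step 2: the size of $g_k$.} We sum \eqref{eq:dec} up to $k\le\sigma$. For large $C_*$, the first terms contribute at most $C\sqrt p$ w.h.p., by Lemma \ref{lem:mix} in the appendix together with \eqref{eq:c1} and \eqref{eq:c2}. So do the second terms, by \eqref{eq:B} and \eqref{eq:db}. The third terms add up to $\sum_m\bar R_m^*(\one_{\le k}b^m)$, which has norm at most $C$. Thus, w.h.p.,
\begin{equation}\label{eq:g}
\max_{k\le\sigma}\|g_k\|^2\le Cp .
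\end{equation}

\textbf{Step 3: $\sigma=K$.} Let $\mathbf L_jx=(\sqrt{\nu_l}\,L_lx\,\one_{l>j})_{l\in[K]}\in\cK^K$, so that $\|\mathbf L_jx\|\le[x]$. For $l\le\sigma+1$, the $l$-th entry of
\[
\mathbf g=\sum_{j\le\sigma}\mathbf L_j(X_j-X_{j-1})
\]
is $\sqrt{\nu_l}\,L_lg_{l-1}$. So $S_{\sigma+1}\le\|\mathbf g\|^2$ when $\sigma<K$.

By \eqref{eq:c1}, \eqref{eq:c3}, \eqref{eq:L} and \eqref{eq:db}, inequality \eqref{eq:B} applies to the differences $\mathbf L_j(\mu_jv_j+d_j)\one_{j\le\sigma}$ with $v=b=C/\epsilon$. Their sum has norm at most $C\sqrt{p/\epsilon}$ w.h.p.

The contribution of $b^m$ to $\mathbf g$ has entries $\sqrt{\nu_l}\,L_l\bar R_m^*(\one_{<l}b^m)$. We bound it by the usual dyadic argument for triangular truncation (see \cite{KP}). The set $\{(j,l):j<l\}$ is the disjoint union of the products $J^-\times J^+$, where $J^-$ and $J^+$ are the two halves of a dyadic interval $J$. The intervals of one given length contribute a vector of squared norm at most
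\[
\sum_J\big[\bar R_m^*(\one_{J^-}b^m)\big]^2\le C\|b^m\|^2/\epsilon .
\]
There are at most $C\log(3K)\le Cp$ lengths. By \eqref{eq:db}, the whole drift contributes at most $Cp/\epsilon$.

Hence $\|\mathbf g\|\le C/\sqrt{C_*}$ w.h.p. We now fix $C_*$ so large that this bound is at most $1$ and the bound in \eqref{eq:g} is at most $\epsilon$. By maximality of $\sigma$, we have $\sigma=K$ w.h.p.

\textbf{Step 4: the integrals of $e_k^2$.} Suppose that $\zeta_k$ is adapted, $\omega_k$ is predictable, and $0\le\zeta_k\le\min(C\tau_k,\omega_k(\tau_k+\tau_k^3))$. For small $c$, \eqref{eq:tau} gives
\[
\E_{k-1}e^{c\zeta_k}\le1+c\,\E_{k-1}[\zeta_ke^{\tau_k/2}]\le e^{C\nu_k\omega_k}.
\]
By Markov's inequality for the associated supermartingale, w.h.p.,
\begin{equation}\label{eq:pos}
\sum_k\zeta_k\le Cp+C\sum_k\nu_k\omega_k .
\end{equation}
First take $\zeta_k=\tau_k\rho_k^2\one_{k\le\sigma}$. This gives $\sum_k\tau_k\rho_k^2\le Cp$ w.h.p. By \eqref{eq:frozen},
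\[
e_k(0)=(\pi X_K-\phi)_k-\langle r^0_k,X_k-X_{k-1}\rangle .
\]
So \eqref{eq:c1}, \eqref{eq:det}, \eqref{eq:rho}, \eqref{eq:g} and $\max_k\tau_k\le4p$ give, w.h.p.,
\[
\sum_k\nu_ke_k(0)^2\le2\|\pi X_K-\phi\|^2+C\sum_k(\nu_k+\tau_k)\rho_k^2\le Cp .
\]
Finally take $\zeta_k=\one_{k\le\sigma}\int_0^{\tau_k\wedge4p}e_k(s)^2ds$. By \eqref{eq:det} the integrand is bounded by $C$, and \eqref{eq:pos} applies with $\omega_k=C(e_k(0)^2+\rho_k^2)$. Hence $\sum_k\int_0^{\tau_k}e_k^2\le Cp$ w.h.p. Together with \eqref{eq:rho} and \eqref{eq:g}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:coupling}}

To obtain one coupling for all $p$, we restart with a doubled parameter whenever the bounds of Lemma \ref{lem:error} fail. Let $\Phi=\{\one_{\le t}A\theta:t\in[K],\ \theta\in\Theta\}$.

\textbf{One run.} A \emph{run with parameter $p$} performs \eqref{eq:X}, and computes $\cE_k$, with $\tau_k\wedge4p$ in place of $\tau_k$. It ends after the first step $\varsigma$ at which $\tau_\varsigma>4p$, or $\cE_\varsigma(\phi)>C_0p$ for some $\phi\in\Phi$. If there is no such step, $\varsigma=K$. Lemma \ref{lem:error} gives
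\begin{equation}\label{eq:fail}
\P(\varsigma<K)\le C|\Phi|e^{-p}.
\end{equation}
Applying \eqref{eq:det} to the last step shows that $\cE_\varsigma(\phi)\le Cp$ surely, for all $\phi\in\Phi$.

Given the run, draw a centered Gaussian linear form $Z_0$ on $\cH$ with variance $\cD_\varsigma(\psi)$. Set
\[
Z_1(\psi)=\sum_{k\le\varsigma}\int_0^{\tau_k\wedge4p}\ell_k(s)\,d\beta^k_s+Z_0(\psi),\qquad\psi'=\one_{>\varsigma}\pi X_\varsigma .
\]
By Lemma \ref{lem:energy}, $Z_1(\psi)$ is the terminal value of a continuous martingale with bracket $\|\psi\|^2-\|\psi'\|^2$.

\textbf{The Gaussian variables.} We define a random linear form $Z$ by induction on the number of steps. If $\varsigma=K$, let $Z=Z_1$. Otherwise, conditionally on the past, apply the construction with parameter $2p$ to the steps $\varsigma+1,\dots,K$. Call the result $Z'$ and set
\[
Z(\psi)=Z_1(\psi)+Z'(\psi').
\]
By induction, $Z'(\psi')$ is conditionally $\mathcal N(0,\|\psi'\|^2)$. The exponential martingale of $Z_1(\psi)$ then gives
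\[
\E e^{iZ(\psi)}=\E e^{iZ_1(\psi)-\|\psi'\|^2/2}=e^{-\|\psi\|^2/2}.
\]
Thus $Z(\psi)=\sum_k\psi_k\gamma_k$ with independent $\gamma_k\sim\mathcal N(0,\nu_k)$.

\textbf{The error.} For $\phi\in\Phi$, the error $Z(\phi)-\sum_k\phi_k\xi_k$ equals the corresponding error of $Z'$ at $\one_{>\varsigma}\phi$, plus
\[
F(\phi)=\sum_{k\le\varsigma}\int_0^{\tau_k\wedge4p}e_k(s)\,d\beta^k_s+Z_0(\phi)+Z'(\phi'-\one_{>\varsigma}\phi),
\]
plus a term bounded by $2$ that comes from the truncation of step $\varsigma$. By \eqref{eq:c1} and \eqref{eq:det},
\[
\cD_\varsigma(\phi)+\|\phi'-\one_{>\varsigma}\phi\|^2\le\|X_\varsigma-(\phi,0,0)\|^2+4\sum_{k\le\varsigma}\nu_k\rho_k^2\le Cp .
\]
Therefore $\E e^{\lambda F(\phi)}\le e^{Cp\lambda^2}$ for all real $\lambda$.

Start with $p_0=C_1\log(3K|\Theta|)$, where $C_1\ge2$ is so large that \eqref{eq:fail} is at most $e^{-p/2}$ for $p\ge p_0$. Run number $r\ge0$ has parameter $2^rp_0$. Let $s\ge p_0$, and let $R$ be the least integer with $2^Rp_0\ge4s$. Run $R+1$ takes place with probability at most $e^{-2s}$. For $r\le R$ and $\phi\in\Phi$, the variable $F(\phi)$ of run $r$ exceeds $C\sqrt{2^rp_0s}$ in absolute value with probability at most $e^{-4s}$. There are at most $e^{2s}$ such pairs $(r,\phi)$. Summing the geometric series, we find that all errors are at most $Cs$ with probability at least $1-2e^{-2s}$. It remains to take $s=C_1p$. \qed

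\section{Rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:network}]
The range of $p$ is empty unless $n\ge1/c$, so we may assume that $n$ is large. By \eqref{eq:lin}, \eqref{eq:window} and Proposition \ref{prop:conc}, it suffices to find a coupling such that, for each admissible $p$, w.h.p.
\begin{equation}\label{eq:goal}
|M-\bar M|_\bw\le C(1+\kappa(\bw))\,p .
\end{equation}

\textbf{The coupling.} Let $\Delta=n^{-2}$ and $t_l=l\Delta\wedge T$. Call $J_l=(t_{l-1},t_l]$ a \emph{cell}, for $1\le l\le\lceil T/\Delta\rceil$. Order the pairs $k=(l,j)$, $j\in[n]$, lexicographically. Their number $K$ is at most $e^{3p}$. Let $\hat N^j$ count, in each cell, the first atom of $\Pi^j$ in $J_l\times[0,f(U^j_{t_{l-1}})]$, if there is one.

We reveal the restrictions of $\Pi^j$ to $J_l\times\bR_+$ in the order of $k$. Given the past, $\hat N^j(J_l)$ is then a Bernoulli variable with parameter $q_k=1-\exp(-|J_l|f(U^j_{t_{l-1}}))$. Put
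\[
\hat\xi_k=\hat N^j(J_l)-q_k,\qquad\hat\nu_k=q_k(1-q_k),\qquad\nu_k=\int_{J_l}f(\bar u^j_s)ds .
\]
If $\hat\nu_k>\nu_k/4$, set $\xi_k=\sqrt{\nu_k/\hat\nu_k}\,\hat\xi_k$. Otherwise let $\xi_k=\pm\sqrt{\nu_k}$ with an independent fair sign. The $\xi_k$ are martingale differences bounded by $2$, with conditional variances $\nu_k$. In both cases,
\begin{equation}\label{eq:hell}
\E_{k-1}(\xi_k-\hat\xi_k)^2\le5\big(\sqrt{\hat\nu_k}-\sqrt{\nu_k}\big)^2 .
\end{equation}

Apply Proposition \ref{prop:coupling} to $\xi_k/2$, with the vectors $a_{(l,j)}=a_j$ and $\Theta=\{\theta_i\}$ of \eqref{eq:factor}. After doubling, it provides independent variables $\gamma_k\sim\mathcal N(0,\nu_k)$. We adjoin them to the Hawkes process through their conditional law given $(\xi_k)$. We then draw the $B^j$ from their conditional law given that the increment of $\bar M^j$ over $J_l$ is $\gamma_{(l,j)}$ for all $l,j$. This coupling does not depend on $p$.

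\textbf{From $M$ to $\hat\xi$.} We work on the event $\|U-\bar u\|_T\le\delta=C\sqrt{p/n}$ of Proposition \ref{prop:conc}. There all intensities are at most a constant $\bar f$. Let $m_l=\sum_j\Pi^j(J_l\times[0,\bar f])$. W.h.p., $m_l\le Cp$ for every cell, and the sum of the $m_l$ over any window is at most $Cn$.

For $t\in J_l$ we have $|U^j_{t-}-U^j_{t_{l-1}}|\le C(\Delta+m_l/n)$. So the atoms counted by exactly one of $N^j$ and $\hat N^j$ have intensity at most $C(\Delta+m_l)$ on $J_l$. Summed over $j$ and integrated over a window, this is at most $Cn^2\Delta=C$. By \eqref{eq:B}, w.h.p.\ every window contains at most $Cp$ such atoms.

In the same way, the sum over a window of the quantities $|\int_{J_l}f(U^j_s)ds-q_k|$ is at most $C$. Inside a cell, $\sum_jw_{ji}M^j$ varies by at most $C(m_l+n\Delta)\le Cp$. By \eqref{eq:B}, w.h.p.\ $\sum_jw_{ji}\bar M^j$ also varies by at most $Cp$ inside every cell.

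\textbf{From $\hat\xi$ to $\gamma$.} Since $\sqrt f$ is Lipschitz and $\bar u$ is Lipschitz in time,
\[
|\sqrt{\hat\nu_k}-\sqrt{\nu_k}|\le C\Delta+C\delta\sqrt\Delta\le C\delta\sqrt\Delta .
\]
The sum of \eqref{eq:hell} over a window is thus at most $Cn\delta^2\le Cp$. By \eqref{eq:B}, w.h.p.\ the partial sums of $w_{ji}(\xi_k-\hat\xi_k)$ within any window are at most $Cp$ in absolute value, for all $i$. By Proposition \ref{prop:coupling} at level $5p$, those of $w_{ji}(\xi_k-\gamma_k)$ are w.h.p.\ at most $C\kappa(\bw)p$. Adding these bounds gives \eqref{eq:goal}.
\end{proof}

From now on Assumption \ref{ass} holds, $w_{ji}=w(x_j,x_i)$, $u^i_0=u_0(x_i)$, and constants may depend on $(f,w,u_0,\alpha,T)$. For predictable $h$, the continuous $\bH$-valued local martingale $\int_0^t\!\int w(y,\cdot)h_s(y)W(ds,dy)$ has bracket at most $C\int_0^t\!\int h^2$. In particular, \eqref{eq:B} and Gronwall's lemma give, for every $p\ge1$,
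\begin{equation}\label{eq:gammabound}
\sup_{t\le T}\|\Gamma_t\|_\bH\le C\sqrt p\qquad\text{w.h.p.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} for $Y^n=u+n^{-1/2}\Gamma$]
The number $w(y,x)$ is the scalar product of $(1,\one_{[0,y]})$ and $(w(0,x),\partial_1w(\cdot,x))$ in $\bR\oplus L^2([0,1])$. Hence $\kappa(\bw)\le C$. By Gronwall's lemma and \eqref{eq:riemann}, we can take $\Lambda\le C$, and
\begin{equation}\label{eq:ubar}
\|\bar u-u\|_T\le C/n .
\end{equation}
Take the coupling of Theorem \ref{thm:network}. Draw $W$ from its conditional law given that $B^j_t=\sqrt n\,W([0,t]\times(\frac{j-1}n,\frac jn])$ for all $j,t$. We show that $\|U-Y^n\|_T\le Cp/n$ w.h.p.\ for every $p\ge\log(n(2+T))$. The theorem follows by choosing $p=\log n+z+C$.

Suppose first that $p\le cn$. Written in differential form, $\bar\Gamma^i$ has martingale part
\[
\int_0^t\!\int_0^1w(x_{j(y)},x_i)\sqrt{f(\bar u^{j(y)}_s)}\,W(ds,dy),\qquad j(y)=\lceil ny\rceil .
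\]
Its integrand differs from that of $\Gamma(x_i)$ by at most $C/n$. By \eqref{eq:riemann} and \eqref{eq:ubar}, the two drifts differ by at most $C\|\bar\Gamma-\Gamma\|_s+C\|\Gamma_s\|_\bH/n$. So \eqref{eq:B}, \eqref{eq:gammabound} and Gronwall's lemma give $\|\bar\Gamma-\Gamma\|_T\le C\sqrt p/n$ w.h.p. Theorem \ref{thm:network} concludes this case.

Suppose now that $p>cn$. The total count $N=\sum_jN^j$ has intensity at most $C(n+N_{t-})$. Comparison with a Yule process shows that $n+N_T$ is stochastically dominated by a sum of $n$ independent geometric variables with a fixed parameter. Hence $\|U\|_T\le C+CN_T/n\le Cp/n$ w.h.p. By \eqref{eq:gammabound}, also $\|Y^n\|_T\le Cp/n$ w.h.p.
\end{proof}

\section{Connection with the stochastic NFE}\label{sec:snfe}

The next proposition completes the proof of Theorem \ref{thm:main}. It is a uniform version of the pointwise $L^2$ estimate of \cite[Section 8]{CO}, and it needs no lower bound on $f$.

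\begin{proposition}\label{prop:snfe}
For every $p\ge1$, w.h.p.\ $\sup_{t\le T}\|V^n_t-u_t-n^{-1/2}\Gamma_t\|_\bH\le Cp/n$.
\end{proposition}

\begin{proof}
Let $\delta=C_1(\sqrt{p/n}+p/n)$, and stop when $\|V^n_t-u_t\|_\bH$ reaches $\delta$. Until then, the martingale part of $V^n$ has bracket at most $C(1+\delta)/n$. By \eqref{eq:B} and Gronwall's lemma, the stopped difference is w.h.p.\ at most $C\sqrt{(1+\delta)p/n}$. This is less than $\delta$ for large $C_1$. So $\sup_t\|V^n_t-u_t\|_\bH\le\delta$ w.h.p.

If $p\ge n$, this bound and \eqref{eq:gammabound} give the claim. If $p<n$, let $\Xi=V^n-u-n^{-1/2}\Gamma$. On the event just described, the drift of $\Xi$ has norm at most $C\|\Xi_t\|_\bH+C\delta^2$. Since $\sqrt f$ is Lipschitz, its martingale part has bracket at most $C\delta^2/n$. Another application of \eqref{eq:B} and Gronwall's lemma gives, w.h.p.,
\[
\sup_t\|\Xi_t\|_\bH\le C\delta\sqrt{p/n}+C\delta^2\le Cp/n .\qedhere
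\]
\end{proof}

\section{Optimality}\label{sec:lower}

We adapt the classical argument based on Erd\H{o}s--R\'enyi increments \cite{ER}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By continuity there are nondegenerate intervals $J\subset[0,T]$ and $J'\subset[0,1]$, a constant $c_0>0$ and, for large $n$, an index $i$ such that
\[
f(u_t(y))\ge2c_0,\qquad|w(y,x_i)|\ge c_0\qquad(t\in J,\ y\in J').
\]
The sign of $w(\cdot,x_i)$ is constant on $J'$. Fix a small $\varepsilon>0$, on which the constants below do not depend. Let $h=\varepsilon^4n^{-1}\log n$ and $k=\lceil\varepsilon\log n\rceil$. Place $\lfloor|J|/h\rfloor$ consecutive intervals $(s,s+h]$ in $J$.

Call such an interval \emph{regular} if $\max_j|U^j_s-u_s(x_j)|\le n^{-1/4}$. Call it a \emph{burst} if the network spikes exactly $k$ times in it, always at positions in $J'$. By Proposition \ref{prop:conc} and \eqref{eq:ubar}, all the intervals are regular with probability tending to $1$.

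On a regular interval, the potentials move by $o(1)$ as long as at most $k$ spikes have occurred. The total intensity then stays below $Cn$, and that of the neurons in $J'$ stays above $cn$. Integrating the joint density of the successive spike times, we see that the conditional probability of a burst, given the past at time $s$, is at least
\[
e^{-Cnh}\frac{(cnh)^k}{k!}\ge n^{-C\varepsilon^4}\Big(\frac{c\varepsilon^3}{2}\Big)^k\ge n^{-1/2}
\]
for small $\varepsilon$ and large $n$. The probability that all intervals are regular and none is a burst is thus at most $(1-n^{-1/2})^{\lfloor|J|/h\rfloor}$, which tends to $0$. On a regular burst,
\[
|U^i_{s+h}-U^i_s|\ge c_0e^{-\alpha h}k/n-Ch\ge(c\varepsilon-C\varepsilon^4)\,n^{-1}\log n .
\]

On the other hand, $Y^n(x_i)$ is a continuous semimartingale. By \eqref{eq:gammabound} and Proposition \ref{prop:snfe}, with probability tending to $1$ its drift is bounded by $C$ and the density of its bracket by $C/n$. By \eqref{eq:B}, with probability tending to $1$, its increments over all our intervals are at most
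\[
Ch+C\sqrt{hn^{-1}\log n}\le C\varepsilon^2n^{-1}\log n .
\]
Each of the two conclusions concerns only one marginal law. So both hold together under any coupling, with probability tending to $1$. Taking $\varepsilon$ small proves the theorem.
\end{proof}

\appendix
\section{Lemmas}\label{app}

We keep the notation of Section \ref{sec:coupling}. Let $\delta_k\in\cH$ be defined by $\langle\delta_k,\psi\rangle=\psi_k$. Consider the upper triangular operator
\[
(\sV\psi)_k=\tfrac12\nu_k|a_k|^2\psi_k+\sum_{l>k}\nu_l(a_k\cdot a_l)\psi_l,\qquad\text{which satisfies}\quad\sV+\sV^*=AA^* .
\]
For $m\in\mathbb Z$ let $Q_m=(I+\sV/\epsilon_m)^{-1}$, $P_m=I-Q_m=\sV Q_m/\epsilon_m$ and $h^m_k=P_m^*\delta_k$. The $P_m$ are variants of the least mean squares filter, and (i) below is the usual energy estimate for it \cite{HSK}.

\begin{lemma}\label{lem:filter}
\begin{enumerate}
\item[(i)] $\|P_m\|\le1$ and $\|Q_m\|\le1$. If $\phi$ is a step vector and $y$ is $Q_m\phi$ or $Q_m^*\phi$, then $\|y\|^2\le C\epsilon_m$, $|A^*y|\le C\epsilon_m$ and $\|y\|_\infty\le C$.
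\item[(ii)] $\|h^m_k\|_\infty\le C/\epsilon_m$ and $|\langle h^l_k,h^m_k\rangle|\le C/(\epsilon_l+\epsilon_m)$. If $l\le m$, then $\|Q_lh^m_k\|+\|Q_l^*h^m_k\|\le C\sqrt{\epsilon_l}/\epsilon_m$.
\item[(iii)] For $\psi\in\cH$ let $c_m=\|(P_m-P_{m+1})\psi\|$ and $s_m=\sqrt{\epsilon_m}\,\|P_m\psi\|_\infty$. Then $\sum_{m\in\mathbb Z}(c_m^2+s_m^2)\le C\|\psi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bounds on the operator norms follow from
\begin{equation}\label{eq:PQ}
2\langle P_m\chi,Q_m\chi\rangle=|A^*Q_m\chi|^2/\epsilon_m\ge0 .
\end{equation}
Let $y=Q_m(\one_{\le t}A\theta)$, which vanishes after $t$. For any $k$, the vector $y'=\one_{\ge k}y$ satisfies $y'+\sV y'/\epsilon_m=A\theta$ on $[k,t]$. Taking the scalar product with $y'$ gives
\[
\|y'\|^2+|A^*y'|^2/(2\epsilon_m)=\theta\cdot A^*y' .
\]
So $|A^*y'|\le2\epsilon_m$ and $\|y'\|^2\le\epsilon_m/2$. Since $(\sV y)_k=\frac12a_k\cdot(A^*\one_{\ge k}y+A^*\one_{>k}y)$, we get $|y_k|\le3$. A general step vector is a difference of two vectors of this form. Reversing the order of the indices gives the claims for $Q_m^*$.

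(ii) Write $h=h^m_k=Q_m^*\sV^*\delta_k/\epsilon_m$. The vector $\sV^*\delta_k=\frac12(\one_{\ge k}+\one_{>k})Aa_k$ is an average of two step vectors. By (i), $\|h\|_\infty\le C/\epsilon_m$ and $\|h\|^2\le C/\epsilon_m$. As the resolvents commute, also $\|Q_l^*h\|\le C\sqrt{\epsilon_l}/\epsilon_m$.

Next, $|A^*h|\le C$, because $\theta\cdot A^*h=(P_mA\theta)_k$. So $\chi=\sV^*\delta_k-AA^*h$ is a combination of three step vectors with bounded coefficients. We have $\epsilon_mh=\sV^*(\delta_k-h)=\chi+\sV h$. Applying $Q_l$ and using $Q_l\sV=\epsilon_lP_l$, we find
\[
(\epsilon_l+\epsilon_m)Q_lh=\epsilon_lh+Q_l\chi,\qquad(\epsilon_l+\epsilon_m)P_lh=\epsilon_mh-Q_l\chi .
\]
By (i), the first identity gives the bound on $\|Q_lh\|$. The second gives the bound on $\langle h^l_k,h\rangle=(P_lh)_k$.

(iii) The resolvent identity reads $P_m-P_{m+1}=\frac34Q_{m+1}P_m$. By \eqref{eq:PQ}, $\langle\chi,Q_{m+1}\chi\rangle\ge\|Q_{m+1}\chi\|^2$ for all $\chi$. Hence $\|P_{m+1}\psi\|^2\le\|P_m\psi\|^2-c_m^2$, and $\sum_mc_m^2\le\|\psi\|^2$. The same identity yields
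\[
5P_m=P_{m-1}+4P_{m+1}+3P_m(P_{m-1}-P_{m+1}).
\]
By (ii), $\sqrt{\epsilon_m}\|P_m\chi\|_\infty\le C\|\chi\|$. Therefore
\[
5s_m\le2s_{m-1}+2s_{m+1}+C(c_{m-1}+c_m).
\]
As $\cH$ has finite dimension, $s_m$ decays geometrically as $m\to\pm\infty$. Taking $\ell^2(\mathbb Z)$ norms gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:op}]
\textbf{Definitions.} For $\psi\in\cH$ and $x=(z,y,\omega)\in\cK$, set
\[
\iota\psi=(P_0^*\psi,\ Q_0^*\psi,\ \epsilon^{-1/2}A^*Q_0^*\psi),\qquad\mathsf Cx=z+\sV y/\epsilon-\epsilon^{-1/2}A\omega .
\]
The analogue of \eqref{eq:PQ} for the adjoints shows that $\iota$ is an isometry. Direct computation gives
\begin{equation}\label{eq:C}
\mathsf C\iota=0,\qquad\iota^*x+Q_0\mathsf Cx=z+y .
\end{equation}
Let $\cK_k=\{x:(\mathsf Cx)_l=0\text{ for all }l\ge k\}$. Let $\lambda_k=\nu_k|a_k|^2/(2\epsilon+\nu_k|a_k|^2)$, which is the $k$-th diagonal entry of $P_0^*$. Define
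\[
r^0_k=(1-\lambda_k)\big(\iota\delta_k-(0,\delta_k,0)\big)+\lambda_k(\delta_k,0,0),\qquad r^m_k=\iota h^m_k\quad(m\ge1).
\]
The vector $\mathsf Cr^0_k=\lambda_k\delta_k-(1-\lambda_k)\sV\delta_k/\epsilon$ vanishes at all $l\ge k$. So every $r^m_k$ lies in $\cK_k$.

\textbf{Proof of (a) and (b).} The first claim of (a) holds because the $P_m^*$ are lower triangular. For $x\in\cK_k$, \eqref{eq:C} gives $(\iota^*x)_k=z_k+y_k$, whence $\langle r^0_k,x\rangle=z_k$. This proves (a). In particular,
\[
\|r^0_k\|^2=(2-\lambda_k)\lambda_k/\nu_k\le1/\epsilon,\qquad\langle r^0_k,r^m_k\rangle=\lambda_k(h^m_k)_k\quad(m\ge1).
\]
With Lemma \ref{lem:filter}(ii), this shows that
\begin{equation}\label{eq:gram}
|\langle r^l_k,r^m_k\rangle|\le C/(\epsilon_l+\epsilon_m)\qquad(l,m\ge0).
\end{equation}
Finally $\|R_0\|\le3$, and $R_m=P_m\iota^*$ for $m\ge1$. This proves (b).

\textbf{Proof of (c).} We have $R_0\iota=P_0^*$. So $D_0\iota=Q_1-Q_0^*$, and $D_m\iota=Q_{m+1}-Q_m$ for $m\ge1$. Put $\phi^m=D_m\iota\phi$, so that $v_k=\sum_m\phi^m_k\bar r^m_k$. By Lemma \ref{lem:filter}(i) and $\nu_k\le1$,
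\[
\|\phi^m\|_\infty\le C,\qquad\|\phi^m\|^2\le C\min(\epsilon_m,K).
\]
The first two bounds of \eqref{eq:c1} also follow from Lemma \ref{lem:filter}(i). Since $\sqrt{\epsilon_l\epsilon_m}/(\epsilon_l+\epsilon_m)\le2^{-|l-m|}$, \eqref{eq:gram} gives $\|v_k\|^2\le C\sum_m(\phi^m_k)^2/\epsilon_m$. This proves the last bound of \eqref{eq:c1} and the first of \eqref{eq:c2}. Also by \eqref{eq:gram},
\[
\Big(\sum_k\nu_k\langle r^m_k,v_k\rangle^2\Big)^{1/2}\le C\sum_l\frac{\sqrt{\epsilon_l}}{\epsilon_l+\epsilon_m}\le\frac C{\sqrt{\epsilon_m}} .
\]
Next, $\|D_lr^m_k\|\le C\sqrt{\epsilon_l}/\epsilon_m$ for $l<m$ by Lemma \ref{lem:filter}(ii), and $\|D_lr^m_k\|\le C/\sqrt{\epsilon_m}$ for all $l$. By \eqref{eq:L}, which relies only on (b), $[r^m_k]\le C(m+1)/\epsilon_m$. Hence
\[
\Big(\sum_k\nu_k[v_k]^2\Big)^{1/2}\le C\sum_m\frac{m+1}{\epsilon_m}\|\phi^m\|\le\frac C{\sqrt\epsilon},
\]
which completes \eqref{eq:c3}.

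The second bound of \eqref{eq:c2} is a paraproduct estimate in the sense of \cite{Bony}. With coordinatewise products, $(\langle v_k,x\rangle)_k=\sum_m\phi^m\,\bar R_mx$. The term $m=0$ has norm at most $C\|x\|$. Put $\psi=\iota^*x$. Summation by parts turns the other terms into
\[
-(Q_1\phi)(P_1\psi)+\sum_{m\ge1}F_m,\qquad F_m=\tfrac12(Q_m\phi+Q_{m+1}\phi)\,(P_m-P_{m+1})\psi .
\]
The first product has norm at most $C\|x\|$. In the notation of Lemma \ref{lem:filter}(iii),
\[
\sum_k\nu_k|(F_m)_k|\le C\sqrt{\epsilon_m}\,c_m,\qquad\|F_m\|_\infty\le C(s_m+s_{m+1})/\sqrt{\epsilon_m}.
\]
Therefore
\[
\Big\|\sum_mF_m\Big\|^2\le C\sum_{l\le m}2^{l-m}c_l(s_m+s_{m+1})\le C\|x\|^2 .\qedhere
\]
\end{proof}

The last lemma uses the Gaussian mixture method, as in \cite{CG}.

\begin{lemma}\label{lem:mix}
Let $\mu_1,\dots,\mu_K$ be real martingale differences with $\E_{k-1}|\mu_k|^q\le2\,q!\,\nu_k$ for $q\ge2$. Let $p\ge\log(3K)$, let $v_k$ be deterministic vectors of a Euclidean space with $\|v_k\|^2\le1/(200p)$, and let $\Sigma=\sum_k\nu_k\,v_k\otimes v_k$. With probability at least $1-e^{-p}$,
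\[
\max_k\Big\|\sum_{j\le k}\mu_jv_j\Big\|\le C\sqrt p\,(1+\|\Sigma\|)+C\operatorname{tr}\Sigma/\sqrt p .
\]
\end{lemma}

\begin{proof}
Let $Z_k=\sum_{j\le k}\mu_jv_j$. Let $\gamma$ be the standard Gaussian measure and $E=\{\zeta:\max_k|\langle\zeta,v_k\rangle|\le1/2\}$. For $|s|\le1/2$ we have $\E_{k-1}e^{s\mu_k}\le e^{4\nu_ks^2}$. We mix the resulting exponential supermartingales over $E$ and use the maximal inequality. With probability at least $1-e^{-p}$, for all $k$,
\[
\int_E\exp\big(\langle\zeta,Z_k\rangle-4\langle\Sigma\zeta,\zeta\rangle\big)\gamma(d\zeta)\le e^p .
\]
Consider the symmetric set
\[
E_0=\{\zeta:\max_k|\langle\zeta,v_k\rangle|\le1/4,\ \langle\Sigma\zeta,\zeta\rangle\le4\operatorname{tr}\Sigma\}.
\]
It satisfies $\gamma(E_0)\ge3/4-2Ke^{-6p}\ge1/2$. If $Z_k\ne0$, its translate by $\sqrt p\,Z_k/\|Z_k\|$ lies in $E$. Restrict the integral to this translate, change variables, and apply Jensen's inequality on $E_0$. The integral is then at least
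\[
\tfrac12\exp\big(\sqrt p\,\|Z_k\|-p/2-8p\|\Sigma\|-32\operatorname{tr}\Sigma\big),
\]
and the claim follows.
\end{proof}

\end{document}
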